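\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,dsfont}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathscr D}
\newcommand{\1}{\mathds 1}
\newcommand{\dH}{\,\mathrm d\mathcal H^1}
\newcommand{\PT}{P^\phi_{\T^2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\vspace{5pt}\noindent\textit{#1}:}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short solution of the periodic Wulff problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

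\begin{abstract}
We give a short proof of a theorem of Bonacini and Fiorini: for an arbitrary surface tension and any prescribed area, the anisotropic perimeter in the flat two-torus is minimized by a droplet, a lamella or a bubble, with thresholds determined by the area and the lattice width of the Wulff shape. We bound the perimeter of every set directly, without regularity theory, first variations or approximation of the surface tension. If a boundary curve winds around the torus, the set costs at least as much as a lamella. If none does, its area is congruent modulo one to a signed sum of planar areas, and the Wulff inequality applies. The equality cases of the same estimate also recover the criterion for the existence of further minimizers.
\end{abstract}

\maketitle

\section{Introduction}

In the flat torus $\T^2 \coloneqq \R^2/\Z^2$, a region of least perimeter for its area is a disk, a strip, or the complement of a disk; see Howards, Hutchings, and Morgan \cite{HHM99}. When the cost of an interface depends on its normal through a surface tension $\phi$, the corresponding question is the \emph{periodic Wulff problem}
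\begin{equation}\label{eq:problem}
    \min\big\{ \PT(E) : E \subseteq \T^2,\ |E| = M \big\}, \qquad M \in (0,1),
\end{equation}
where $\PT$ is the anisotropic perimeter (definitions are recalled in Section~\ref{sec:prelim}). The competition between droplets and strips in the torus already appears in Shlosman's work on the Ising model \cite{Shl89}. Problem \eqref{eq:problem} was solved for a class of uniformly elliptic surface tensions by Fiorini \cite{Fio26}, and for all surface tensions by Bonacini and Fiorini \cite{BF26}. Our aim is to give a simpler proof of their result.

Some notation is needed for the statement. Let $K$ be the Wulff shape of $\phi$. Its \emph{lattice width} and the associated critical area are
\begin{equation*}
    w(K) \coloneqq \min_{z \in \Z^2 \setminus \{0\}} \big( \phi(z) + \phi(-z) \big), \qquad \alpha(K) \coloneqq \frac{w(K)^2}{4|K|},
\end{equation*}
and $\D(K)$ is the set of vectors $z$ attaining the minimum. This set is finite and symmetric, and by homogeneity its elements are primitive, that is, have coprime entries. For $M \in (0,1)$ and $z \in \D(K)$, the \emph{droplet} and the \emph{lamella} of area $M$ are
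\begin{equation*}
    K_M \coloneqq \sqrt{\tfrac{M}{|K|}}\, K \subset \R^2, \qquad L_M^z \coloneqq \big\{ x \in \T^2 : z \cdot x \in [0,M] + \Z \big\}.
\end{equation*}
Finally, $\pi : \R^2 \to \T^2$ denotes the projection.

\begin{thm}[{\cite[Theorem~1.1]{BF26}}]\label{thm:main}
For every surface tension $\phi$, with Wulff shape $K$, the minimum in \eqref{eq:problem} equals
\begin{equation}\label{eq:J}
    J(M) \coloneqq 2\sqrt{|K| \min\{M, 1-M, \alpha(K)\}} = \min\Big\{ w(K),\ 2\sqrt{|K| \min\{M,1-M\}} \Big\},
\end{equation}
and it is attained by
\begin{equation*}
    \begin{cases}
        \pi(K_M) & \text{if } \ 0 < M \le \alpha(K) \wedge \frac12, \\[0.5ex]
        L_M^z, \text{ for each } z \in \D(K), \quad & \text{if } \ \alpha(K) \le M \le 1 - \alpha(K), \\[0.5ex]
        \T^2 \setminus \pi(-K_{1-M}) & \text{if } \ 1 - \big( \alpha(K) \wedge \frac12 \big) \le M < 1.
    \end{cases}
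\end{equation*}
When $\phi$ is even, $\alpha(K) \le \frac12$, so that the second range is not empty.
\end{thm}

The proof in \cite{BF26} studies a minimizer. For uniformly elliptic $\phi$, regularity theory and the Euler--Lagrange equation show that its boundary is of class $C^2$, with curvature of constant sign, and the minimizer is shown to be connected and is classified according to that sign. A general $\phi$ is then approximated by elliptic ones, and the threshold values of $M$ are reached by a further limit.

We prove instead that $\PT(E) \ge J(|E|)$ for every $E$, treating all surface tensions and all areas at once. We may take $E$ smooth. The normal then integrates to an integer vector on each boundary curve. If one of these vectors is nonzero, Jensen's inequality gives $\PT(E) \ge w(K)$. If they all vanish, the curves lift to the boundaries of planar domains $D_j$, and
\begin{equation}\label{eq:mod1}
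    |E| \equiv \sum_j \pm |D_j| \pmod 1.
\end{equation}
Hence $\sum_j |D_j| \ge \min\{|E|, 1-|E|\}$, and the planar Wulff inequality gives the other term in \eqref{eq:J}. It only remains to evaluate the perimeter of the three candidates.

The closest earlier argument is due to L\'ena \cite[Section~2.1]{Len15}. For the Euclidean perimeter and areas in the droplet range, he distinguishes in the same way between trivial and nontrivial boundary curves, and uses Stokes' formula to pair the latter. Jensen's inequality is applied to winding curves in \cite[Section~5]{BF26}, in a uniqueness proof that relies on Theorem~\ref{thm:main}. Both works first reduce to connected sets and then determine their topological type. Here \eqref{eq:mod1} replaces both of these steps. It is an instance of the familiar principle that the area bounded by a cycle on a closed surface is defined modulo the total area.

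Following the equality cases through our estimate, we also obtain the second result of \cite{BF26}. It is not needed for Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Theorem~1.2]{BF26}}]\label{thm:uniq}
Up to translations and null sets, the list in Theorem~\ref{thm:main} contains all the minimizers of \eqref{eq:problem}, unless
\begin{enumerate}
    \item $\alpha(K) \le M \le 1 - \alpha(K)$, and
    \item $\phi$ is linear near some $z \in \D(K)$.
\end{enumerate}
If both conditions hold, there are infinitely many other minimizers, no two of which are translates of each other.
\end{thm}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the standard facts that we use and two elementary lemmas on the lattice width. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:uniq} in Section~\ref{sec:uniq}. No result of \cite{BF26} is assumed.

\section{Preliminaries}\label{sec:prelim}

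\subsection{Surface tensions and the anisotropic perimeter}

A \emph{surface tension} is a convex, positively one-homogeneous function $\phi : \R^2 \to [0,+\infty)$ which vanishes only at the origin. Equivalently, $\phi(\nu) = \max_{x \in K} x \cdot \nu$ for a compact convex set $K$ with the origin in its interior, called the \emph{Wulff shape}. As a maximum of linear functions, $\phi$ satisfies Jensen's inequality
\begin{equation}\label{eq:jensen}
    \phi\Big( \int V \,\mathrm d\mu \Big) \le \int \phi(V) \,\mathrm d\mu
\end{equation}
for every positive measure $\mu$ and every integrable vector field $V$. From now on we fix $\phi$, and we write $w = w(K)$, $\alpha = \alpha(K)$, and $(a,b)^\perp = (-b,a)$.

If $E \subseteq \T^2$ has finite perimeter, with reduced boundary $\partial^* E$ and outer unit normal $\nu_E$, we set
\begin{equation*}
    \PT(E) \coloneqq \int_{\partial^* E} \phi(\nu_E) \dH .
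\end{equation*}
The same integral for subsets of $\R^2$ is denoted by $P^\phi$. Both functionals are lower semicontinuous under $L^1$ convergence \cite[Chapter~20]{Mag12}. Reflection and passage to the complement each reverse the normal, so that
\begin{equation}\label{eq:reflect}
    \PT\big( \T^2 \setminus (-E) \big) = \PT(E).
\end{equation}
The only isoperimetric result we take from the literature is the classical one in the plane; see \cite[Chapter~20]{Mag12} and \cite{FM91}.

\begin{thm}[Wulff's inequality]\label{thm:wulff}
If $F \subset \R^2$ has finite perimeter and $0 < |F| < \infty$, then
\begin{equation*}
    P^\phi(F) \ge 2\sqrt{|K|\,|F|}.
\end{equation*}
Equality holds exactly when $F$ is, up to a null set, a translate of a positive dilate of $K$.
\end{thm}

We call an open set $E \subseteq \T^2$ \emph{smooth} if $\partial E$ is a finite union of disjoint smooth simple closed curves, with $E$ lying locally on one side of each. We recall the standard approximation by such sets, with its proof.

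\begin{lem}\label{lem:smooth}
For every set $E \subseteq \T^2$ of finite perimeter there are smooth sets $E_h$ such that $|E_h \Delta E| \to 0$ and $\limsup_h \PT(E_h) \le \PT(E)$.
\end{lem}

\begin{proof}
Let $u_h \coloneqq \rho_h * \1_E$, where $\rho_h$ are mollifiers on $\T^2$, and choose $\delta_h \in (0,\frac12)$ with $\delta_h \to 0$ and $\|u_h - \1_E\|_{L^1}/\delta_h \to 0$. Since $-\nabla u_h(x) = \int_{\partial^* E} \rho_h(x-y)\, \nu_E(y) \dH(y)$, the coarea formula and \eqref{eq:jensen} give
\begin{equation*}
    \int_0^1 \PT(\{u_h > t\}) \,\mathrm dt = \int_{\T^2} \phi(-\nabla u_h) \,\mathrm dx \le \PT(E).
\end{equation*}
By Sard's theorem, $u_h$ has a regular value $t_h \in (\delta_h, 1-\delta_h)$ for which $E_h \coloneqq \{u_h > t_h\}$ satisfies $\PT(E_h) \le \PT(E)/(1-2\delta_h)$. Finally $|u_h - \1_E| \ge \delta_h$ on $E_h \Delta E$, so $|E_h \Delta E| \to 0$.
\end{proof}

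\subsection{The lattice width}

The next two lemmas are known. The first shows that droplets fit in the torus, and the second, which is classical (see \cite{Mak78}), is the last assertion of Theorem~\ref{thm:main}. Our proofs are abridged forms of the inscribed polygon constructions in \cite[Section~2.3]{BF26}.

\begin{lem}\label{lem:embed}
If $0 < M \le \alpha$, then $\pi$ is injective on the interior of $K_M$.
\end{lem}

\begin{proof}
Write $K_M = \mu K$, and suppose that two interior points differ by $z \in \Z^2 \setminus \{0\}$. Then $\mu K$ contains a segment parallel to $z$ and longer than $z$. Join it to the points of $\mu K$ which are farthest from its line on either side. The areas of the two resulting triangles add up to more than $\frac{\mu}{2} \big( \phi(z^\perp) + \phi(-z^\perp) \big) \ge \frac{\mu w}{2}$. Therefore $\mu^2 |K| > \frac{\mu w}{2}$, that is, $\mu > \frac{w}{2|K|}$, and $M = \mu^2 |K| > \alpha$.
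\end{proof}

\begin{lem}\label{lem:sym}
If $K = -K$, then $|K| \ge w^2/2$, that is, $\alpha \le \frac12$.
\end{lem}

\begin{proof}
Rescale so that $w = 2$. Then $\phi \ge 1$ on $\Z^2 \setminus \{0\}$, with equality at some $z \in \D(K)$. Take $p \in K$ with $z \cdot p = 1$, and complete $z$ to a basis $\{z, z'\}$ of $\Z^2$. After adding an integer multiple of $z$ to $z'$, we have $s \coloneqq z' \cdot p \in [0,1)$. In the area-preserving coordinates $(\xi,\eta) \coloneqq \big( (z'-sz) \cdot x,\ z \cdot x \big)$ we have $p = (0,1)$ and $K \subset \{|\eta| \le 1\}$. Since $\phi(z') \ge 1$ and $\phi(z'-z) \ge 1$, the set $K$ contains points $q = (a,b)$ and $r = (c,-d)$ with
\begin{equation*}
    a \ge 1 - sb, \qquad c \ge 1 - (1-s)d, \qquad |b|, |d| \le 1.
\end{equation*}
If $b \le 0$ or $d \le 0$, the parallelogram with vertices $\pm p, \pm q$ or $\pm p, \pm r$, respectively, has area at least $2$. Otherwise $q$ and $r$ lie in the closed first and fourth quadrants. Then the triangles joining the origin to $[p,q]$, $[q,r]$, $[r,-p]$, together with their opposites, have disjoint interiors, and
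\begin{align*}
    |K| \ge a + (ad + bc) + c &\ge (1-sb)(1+d) + \big( 1-(1-s)d \big)(1+b) \\
    &= 2 + sd(1-b) + (1-s)b(1-d) \ge 2. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound}

The proof rests on the following alternative, in which neither $E$ nor its complement is required to be connected.

\begin{lem}\label{lem:alt}
Every smooth set $E \subseteq \T^2$ has one of the following two properties.
\begin{enumerate}
    \item[\textup{(a)}] The boundary $\partial E$ splits into two disjoint parts $\Gamma$, $\Gamma'$ with
    \begin{equation*}
        \int_\Gamma \nu_E \dH = z, \qquad \int_{\Gamma'} \nu_E \dH = -z \qquad \text{for some } z \in \Z^2 \setminus \{0\}.
    \end{equation*}
    \item[\textup{(b)}] There are smooth Jordan domains $D_1, \dots, D_N \subset \R^2$, signs $\eps_j \in \{\pm 1\}$, and an integer $c$ such that $\PT(E) = \sum_j P^\phi(\eps_j D_j)$ and
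    \begin{equation}\label{eq:identity}
        \1_E \circ \pi = c + \sum_{j=1}^N \eps_j \sum_{k \in \Z^2} \1_{D_j + k} \qquad \text{a.e.\ in } \R^2.
    \end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_1, \dots, \Gamma_N$ be the components of $\partial E$. Lift an arclength parametrization of $\Gamma_j$ to a path $\gamma_j : [0,\ell_j] \to \R^2$, oriented so that $(\gamma_j')^\perp$ is the outer normal. Then
\begin{equation*}
    z_j \coloneqq \int_{\Gamma_j} \nu_E \dH = \big( \gamma_j(\ell_j) - \gamma_j(0) \big)^\perp \in \Z^2,
\end{equation*}
and $\sum_j z_j = 0$ by the divergence theorem applied to constant fields. If some $z_j$ is nonzero, (a) holds with $\Gamma = \Gamma_j$.

Otherwise each $\gamma_j$ is closed. It is simple because its projection is, so it bounds a smooth Jordan domain $D_j$. Along the connected curve $\partial D_j$ we have $\nu_E \circ \pi = \eps_j \nu_{D_j}$ for a sign $\eps_j$. Thus $\Gamma_j$ contributes $\int_{\partial D_j} \phi(\eps_j \nu_{D_j}) \dH = P^\phi(\eps_j D_j)$ to $\PT(E)$.

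The curves $\partial D_j + k$ are pairwise disjoint and locally finite in number, and their union is the boundary of $\pi^{-1}(E)$. When one crosses $\partial D_j + k$ in the direction of $\nu_E$, both $\1_E \circ \pi$ and $\eps_j \1_{D_j+k}$ jump by $-1$, and no other term of the double sum in \eqref{eq:identity} jumps. The difference between $\1_E \circ \pi$ and this sum therefore extends across the curves to a locally constant, integer-valued function on $\R^2$. This function is the constant $c$.
\end{proof}

\begin{prop}\label{prop:lower}
Every set $E \subseteq \T^2$ of finite perimeter satisfies $\PT(E) \ge J(|E|)$.
\end{prop}

\begin{proof}
Formula \eqref{eq:J} defines a continuous function on $[0,1]$, so by Lemma~\ref{lem:smooth} we may assume that $E$ is smooth. In case (a) of Lemma~\ref{lem:alt}, Jensen's inequality \eqref{eq:jensen} gives
\begin{equation}\label{eq:casea}
    \PT(E) = \int_\Gamma \phi(\nu_E) \dH + \int_{\Gamma'} \phi(\nu_E) \dH \ge \phi(z) + \phi(-z) \ge w.
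\end{equation}
In case (b), integrating \eqref{eq:identity} over the unit square gives $|E| - c = \sum_j \eps_j |D_j|$. Since $c$ is an integer, $\sum_j |D_j| \ge \min\{|E|, 1-|E|\}$. By Wulff's inequality,
\begin{equation}\label{eq:caseb}
    \frac{\PT(E)}{2\sqrt{|K|}} \ge \sum_j |D_j|^{1/2} \ge \Big( \sum_j |D_j| \Big)^{1/2} \ge \min\{|E|, 1-|E|\}^{1/2}.
\end{equation}
In both cases $\PT(E) \ge J(|E|)$.
\end{proof}

\subsection{The minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three ranges in the statement are those in which $\min\{M, 1-M, \alpha\}$ equals $M$, $\alpha$, and $1-M$, respectively. By Proposition~\ref{prop:lower}, it suffices to check that each listed set has area $M$ and anisotropic perimeter at most $J(M)$.

In the first range, $\pi(K_M)$ has area $M$ by Lemma~\ref{lem:embed}. For $0 < t < 1$ the compact set $tK_M$ lies in the interior of $K_M$, hence it embeds in $\T^2$ and $\PT(\pi(tK_M)) = 2t\sqrt{|K|M}$. Letting $t \to 1$, lower semicontinuity yields $\PT(\pi(K_M)) \le 2\sqrt{|K|M} = J(M)$.

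In the second range, $L_M^z$ has area $M$ and is bounded by two closed lines of length $|z|$, with normals $\pm z/|z|$. Its anisotropic perimeter is $\phi(z) + \phi(-z) = w = J(M)$.

The third range reduces to the first by \eqref{eq:reflect}, as $J(1-M) = J(M)$. The assertion on even surface tensions is Lemma~\ref{lem:sym}.
\end{proof}

\section{On the uniqueness of minimizers}\label{sec:uniq}

We now examine equality in \eqref{eq:casea} and \eqref{eq:caseb}. The convexity argument in Step two and the corrugated lamellae in Step three are adapted from \cite[Sections~4 and~5]{BF26}. Lemma~\ref{lem:alt} takes the place of the indecomposability, connected approximation and Euler characteristic arguments used there.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $E$ be a minimizer of area $M$, and let $E_h$ be given by Lemma~\ref{lem:smooth}. By Proposition~\ref{prop:lower}, $\PT(E_h) \to \PT(E) = J(M)$. We pass to subsequences without relabeling. In particular, we may assume that the same case of Lemma~\ref{lem:alt} holds for all $h$. Sets are identified when they differ by a null set.

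\step{Step one (in case \textup{(b)}, $E$ is a droplet or a bubble)}
Put $m \coloneqq \min\{M, 1-M\}$, and label the domains $D_{j,h}$ so that $D_{1,h}$ has the largest area. In \eqref{eq:caseb}, written for $E_h$, the first term tends to $\min\{m,\alpha\}^{1/2}$ and the last to $m^{1/2}$. Hence $m \le \alpha$, and all the terms tend to $m^{1/2}$. From
\begin{equation*}
    \sum_j |D_{j,h}| \le |D_{1,h}|^{1/2} \sum_j |D_{j,h}|^{1/2}
\end{equation*}
we deduce that $|D_{1,h}| \to m$ and $\sum_{j \ge 2} |D_{j,h}| \to 0$.

We may assume that $\eps_{1,h} = \eps$ is constant. The Jordan domains $D_{1,h}$ have bounded perimeters, hence bounded diameters, and after integer translations they lie in a fixed ball. By compactness of sets of bounded perimeter in a ball \cite[Chapter~12]{Mag12}, $D_{1,h} \to D$ in $L^1$. Here $|D| = m$, and $P^\phi(\eps D) \le J(M) = 2\sqrt{|K|m}$ by lower semicontinuity. By Theorem~\ref{thm:wulff} we can take $\eps D$ to be a translate of $K_m$.

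Periodization is continuous from $L^1(\R^2)$ to $L^1(\T^2)$, so we can pass to the limit in \eqref{eq:identity}. In view of Lemma~\ref{lem:embed} we obtain $\1_E = c + \eps \1_{\pi(D)}$ for a constant $c$. Since $0 < |\pi(D)| < 1$, either $\eps = 1$ and $E = \pi(D)$, or $\eps = -1$ and $E = \T^2 \setminus \pi(D)$. As $m \le \alpha \wedge \frac12$, the set $E$ is a translate of a listed minimizer.

\step{Step two (in case \textup{(a)}, condition \textup{(i)} holds, and $E$ is a lamella unless \textup{(ii)} holds)}
Let $\Gamma_h$, $\Gamma_h'$, $z_h$ be as in Lemma~\ref{lem:alt}. Since $J(M) \le w$, inequality \eqref{eq:casea} forces $J(M) = w$, which is (i). It also shows that the $z_h$ are bounded. We may thus assume that $z_h = z$ is constant, and then
\begin{equation*}
    z \in \D(K), \qquad \int_{\Gamma_h} \phi(\nu_{E_h}) \dH \to \phi(z), \qquad \int_{\Gamma_h'} \phi(\nu_{E_h}) \dH \to \phi(-z).
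\end{equation*}
The images under $\nu_{E_h}$ of the length measures of $\Gamma_h$ have bounded mass. Along a subsequence they converge weakly to a measure $\sigma$ on the unit circle, with $\int \nu \,\mathrm d\sigma = z$ and $\int \phi \,\mathrm d\sigma = \phi(z)$. Choose $p \in K$ with $p \cdot z = \phi(z)$. The nonnegative function $\phi(\nu) - p \cdot \nu$ has zero integral, so $\sigma$ is concentrated on the closed convex cone $C \coloneqq \{\nu : \phi(\nu) = p \cdot \nu\}$.

Suppose that (ii) fails. Then $z$ is a boundary point of $C$, so $C$ lies on one side of the line $\R z$. Consequently $\nu \cdot z^\perp$ has a fixed sign $\sigma$-a.e., while its integral is $z \cdot z^\perp = 0$. It follows that $\int_{\Gamma_h} |\nu_{E_h} \cdot z^\perp| \dH \to 0$. The same argument applies to $\Gamma_h'$, because $-z \in \D(K)$. Hence, for every $f \in C^1(\T^2)$,
\begin{equation*}
    \int_E z^\perp \cdot \nabla f \,\mathrm dx = \lim_{h \to \infty} \int_{\partial E_h} f \, \nu_{E_h} \cdot z^\perp \dH = 0.
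\end{equation*}
Thus $E$ is invariant in the direction $z^\perp$, and $E = \{x : z \cdot x \in A\}$ for a set $A \subset \R/\Z$ of finite perimeter. Such a set is a union of $n$ arcs with disjoint closures, and $w = \PT(E) = nw$. So $n = 1$, and $E$ is a translate of $L_M^z$.

\step{Step three (further minimizers)}
Assume (i) and (ii), and complete the vector $z$ in (ii) to a basis $\{z, z'\}$ of $\Z^2$. Then $(s,t) \coloneqq (z \cdot x, z' \cdot x)$ are area-preserving coordinates on $\T^2$. Fix a smooth nonconstant function $g$ on $\R/\Z$ with zero mean. For small $\delta > 0$ the set
\begin{equation*}
    F_\delta \coloneqq \{ 0 \le s \le M + \delta g(t) \}
\end{equation*}
has area $M$. Its straight side contributes $\phi(-z)$ to the anisotropic perimeter. On the other side the normal integrates to $z$, and it is a positive multiple of $z - \delta g'(t) z'$, so it stays in a cone where $\phi$ is linear. That side therefore contributes $\phi(z)$, and $\PT(F_\delta) = w = J(M)$. The oscillation of the thickness $M + \delta g$ is invariant under translations, so no two of these minimizers are translates of each other. Since the list in Theorem~\ref{thm:main} is finite, infinitely many of them are new.
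\end{proof}

\end{document}
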